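\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Her}{\mathrm{H}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\RE}{\operatorname{Re}}
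\newcommand{\IM}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert #1\rVert_\infty}
\newcommand{\dom}{\trianglelefteq}
\newcommand{\Sus}{\textit{Su}$^*$}

\title{Roots, Infima and Homogeneous Cones\\ in Ordered $^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sch\"otz proved that the coercive elements of a uniformly complete Archimedean ordered $^*$-algebra are invertible if and only if the algebra is radical and has square roots, absolute values or certain infima, all of which are required to lie in a bicommutant. Such algebras are called \Sus-algebras. We show that the radical and bicommutant assumptions are superfluous. It suffices that every positive element is the square of a positive element, or that every Hermitian element is the cube of a Hermitian element, and the infima may be taken in the plain order-theoretic sense in any $^*$-subalgebra. We also obtain a characterization that does not mention the product: \Sus-algebras are those whose linear order automorphisms move the unit to every coercive element. These equivalences hold for each coercive element separately. Moreover, every uniformly complete Archimedean ordered $^*$-algebra has a largest \Sus-subalgebra, and Kadison's theorem on order isomorphisms extends to \Sus-algebras. Two examples show the limits of the statements about roots.
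\end{abstract}

\section{Introduction}

In a $C^*$-algebra, positivity, square roots and inverses are tied together by the spectral theorem. In a $^*$-algebra with unbounded elements this link can break down: $1+x^2$ has neither an inverse nor a square root in the polynomial algebra $\CC[x]$, although this algebra is Archimedean and uniformly complete in the pointwise order on $\RR$. One would like to know how little has to be assumed in order to restore the link.

The main theorem of Sch\"otz \cite[Thm.~7.1]{S} gives an answer. For a uniformly complete Archimedean ordered $^*$-algebra, it says that the invertibility of all coercive elements is equivalent to the existence of square roots, of absolute values, or of suprema and infima of commuting elements. This defines the class of \Sus-algebras. The theorem has three side conditions, however. In each condition on roots, absolute values, suprema or infima, the algebra is also assumed to be \emph{radical}, which is a cancellation rule for inequalities between commuting elements. The new elements have to belong to the bicommutant of the given ones, as in the square root axiom for Baer $^*$-rings \cite{Ber}. Finally, suprema and infima are defined through a quadratic equation, so that their existence is not a property of the order alone. Later work has supplied a continuous calculus \cite{Scalc} and representation theorems \cite{SGN,Srings}. To our knowledge it has left the equivalence theorem as it was.

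In this article all three side conditions are removed. The least expected case is that of square roots. In an Archimedean ordered $^*$-algebra, a positive square root of $1+a^2$ need not commute with $a$ (Example~\ref{ex:oneroot}). We show that it does commute with $a$ if the extraction of roots can be repeated indefinitely. Consequently, a uniformly complete Archimedean ordered $^*$-algebra is a \Sus-algebra as soon as every positive element is the square of a positive element. The same is true for $m$-th roots, and for odd $m$ one gets a criterion in which the order does not occur.

At the other extreme there is a criterion in which the product does not occur, namely the homogeneity of the positive cone. It implies that being a \Sus-algebra is an invariant of the underlying ordered vector space. All these criteria apply to a single coercive element (Theorem~\ref{thm:local}), and the characterization of \Sus-algebras (Theorem~\ref{thm:main}) follows from this. One commutation hypothesis remains: we ask that an absolute value of $a$ commutes with $a$, and we have not been able to decide whether this can be dropped.

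Several classical ideas enter the proofs. The approximation of functions by fractional powers is the one behind the determinacy of the moment problem on the semigroup of non-negative rationals \cite[Chap.~6]{BCR}, and the role of domination in the commutation argument is familiar from Nelson's work \cite{Nel}. The treatment of order isomorphisms combines Kadison's use of his Schwarz inequality \cite{Kad} with the inequality of Evans and Hanche-Olsen for generators of positive semigroups \cite{EH}. For recent order-theoretic characterizations in the bounded setting, see \cite{Tie}. That infima constrain the product is known for $C^*$-algebras \cite{She} and for lattice-ordered rings \cite{Ste}.

Section~\ref{sec:pre} collects the definitions and the results that we take from \cite{S}. Section~\ref{sec:inv} shows that invertibility passes from a coercive element to all smaller coercive ones, and constructs the largest \Sus-subalgebra. Sections~\ref{sec:inf}, \ref{sec:roots} and \ref{sec:iso} produce inverses from infima, from roots and from order isomorphisms, respectively. The main theorems are assembled in Section~\ref{sec:su}, and Section~\ref{sec:ex} contains the examples.

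\section{Preliminaries}\label{sec:pre}

All $^*$-algebras are complex, associative and unital, and scalars are identified with multiples of the unit $1$. The Hermitian elements of $\A$ form the real vector space $\A_\Her$, and $z=\RE z+\I\IM z$ with $\RE z,\IM z\in\A_\Her$.

An \emph{ordered $^*$-algebra} is a $^*$-algebra $\A$ with a translation-invariant partial order on $\A_\Her$ such that $1\ge0$ and $d^*ad\ge0$ for all $a\ge0$ and $d\in\A$. Unital $^*$-subalgebras carry the inherited order. The algebra is \emph{Archimedean} if $a\le\epsilon b$ for all $\epsilon>0$ implies $a\le0$. An element $a\in\A_\Her$ is \emph{coercive} if $a\ge\epsilon$ for some $\epsilon>0$, and $\A$ is \emph{symmetric} if all coercive elements are invertible. It is \emph{radical} if $ab\ge0$ implies $b\ge0$ whenever $a$ is coercive and $b\in\A_\Her$ commutes with $a$. Put
\[
 \norm{z}=\inf\{\lambda>0 \mid z^*z\le\lambda^2\}\in[0,\infty],
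 \qquad \A^\bd=\{z\in\A\mid\norm{z}<\infty\}.
\]
The elements of $\A^\bd$ are called \emph{bounded}. An Archimedean ordered $^*$-algebra is \emph{uniformly complete} if it is complete in the metric $\min\{\norm{z-z'},1\}$. A \emph{\Sus-algebra} is a symmetric, uniformly complete Archimedean ordered $^*$-algebra.

We use the following facts about an Archimedean ordered $^*$-algebra $\A$. The numbers refer to the version of \cite{S} dated June 2020.
\begin{itemize}
\item[(F1)] $\A^\bd$ is a unital $^*$-subalgebra with $C^*$-norm $\norm{\,\cdot\,}$. In particular, $z^*z\le0$ implies $z=0$. For $a\in\A_\Her$ and $\lambda\ge0$, the conditions $\norm{a}\le\lambda$, $a^2\le\lambda^2$ and $-\lambda\le a\le\lambda$ are equivalent \cite[Lemma~3.8, Props.~3.12, 3.13]{S}.
\item[(F2)] $\A^\bd$ and the commutant of any Hermitian element are closed \cite[Prop.~3.16]{S}. So if $\A$ is uniformly complete, then $\A^\bd$ is a $C^*$-algebra. Its inherited order is the usual one, because both are described by $\norm{\,\norm{a}-a\,}\le\norm{a}$.
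\item[(F3)] If $a\ge\epsilon>0$ is invertible, then $0\le a^{-1}\le\epsilon^{-1}$ \cite[Lemma~4.6]{S}.
\item[(F4)] If $\A$ is a \Sus-algebra, then for each $a\in\A_\Her$ there is $|a|\ge0$ in the bicommutant of $a$ with $|a|^2=a^2$. Any two commuting Hermitian elements have an infimum in the Hermitian part of their commutant \cite[Thm.~7.1, Prop.~5.1]{S}.
\end{itemize}
A real polynomial $f$ in one variable that is non-negative on $\RR$ is a sum of squares, and the same holds for non-negative binary forms. If $f$ is non-negative on $[0,\infty[$, then $f=\sigma_0+t\sigma_1$ with sums of squares $\sigma_0,\sigma_1\in\RR[t]$, see \cite[Chap.~3]{Schm}. Hence $f(a)\ge0$ for all $a\in\A_\Her$ in the first case, and for all $a\ge0$ in the second.

For $z\in\A$ and $c\ge0$ we write
\[
 z\dom c \qquad\text{if}\qquad -c\le\RE z\le c\quad\text{and}\quad -c\le\IM z\le c .
\]
Such estimates can be added, and they remain true if $z$ is replaced by $-z$ or $z^*$. In an Archimedean algebra, $z\dom c_0+\epsilon c$ for all $\epsilon>0$ implies $z\dom c_0$, and $z\dom0$ means $z=0$. Expanding $(\tau x-\zeta y)^*p\,(\tau x-\zeta y)\ge0$ for $\zeta\in\{\pm1,\pm\I\}$ gives
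\begin{equation}\label{eq:cs}
 x^*p\,y\dom\tfrac12\big(\tau\,x^*p\,x+\tau^{-1}y^*p\,y\big)
 \qquad\text{for all }x,y\in\A,\ p\ge0,\ \tau>0 .
\end{equation}
Finally, a Hermitian element with a one-sided inverse is invertible, as one sees by taking adjoints.

\section{Invertible and Regular Elements}\label{sec:inv}

Throughout this section, $\A$ is a uniformly complete Archimedean ordered $^*$-algebra. By \cite[Prop.~4.11]{S}, a coercive $a$ is invertible if $a\le b^2$ for an invertible positive $b$ that commutes with $a$. We need this without commutativity. The tool is a factorization in $C^*$-algebras \cite[Prop.~1.4.5]{Ped}: if $x^*x\le c$ and $0<\alpha<\frac12$, then $x=uc^\alpha$ for some element $u$ of the algebra.

\begin{lemma}\label{lem:factor}
Let $c,k\in\A_\Her$ with $k^2\le c$. If $c$ is bounded and $k$ is invertible in $\A$, then $c$ is invertible in $\A$.
\end{lemma}
\begin{proof}
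Both elements belong to the $C^*$-algebra $\A^\bd$, so $k=uc^{1/4}$ with $u\in\A^\bd$. The Hermitian element $c^{1/4}$ then has the left inverse $k^{-1}u$. Hence it is invertible, and so is $c$.
\end{proof}

\begin{proposition}\label{prop:dom}
A coercive element that lies below an invertible Hermitian element is invertible. The sum of two invertible coercive elements is invertible.
\end{proposition}
\begin{proof}
After rescaling, let $1\le a\le q$ with $q$ invertible, and put $k=q^{-1}$. Then $k^2\le kak\le k\le1$ by (F3). So $kak$ is invertible by Lemma~\ref{lem:factor}, and therefore $a$ is invertible.

If $p,q\ge1$ are invertible, then $p^{-2}\le p^{-1}\le p^{-1}+q^{-1}\le2$. By the same lemma $p^{-1}+q^{-1}$ is invertible, and so is $p+q=p\,(p^{-1}+q^{-1})\,q$.
\end{proof}

\begin{definition}
An element $a\in\A$ is \emph{regular} if $1+a^*a$ is invertible. The set of regular elements is denoted by $\A^\reg$.
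\end{definition}

A Hermitian $a$ is regular if and only if $a+\I$ and $a-\I$ are invertible.

\begin{proposition}\label{prop:reg}
The set $\A^\reg$ is a unital $^*$-subalgebra of $\A$ and a \Sus-algebra. It contains $\A^\bd$ and every symmetric unital $^*$-subalgebra of $\A$. A coercive element of $\A$ is regular if and only if it is invertible.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:dom}, $a$ is regular if and only if $a^*a$ lies below an invertible coercive element. Hence $\A^\reg$ contains $\A^\bd$ and is stable under scalar multiplication. It is stable under addition by the second part of that proposition, because $(a+b)^*(a+b)\le2a^*a+2b^*b$. It is stable under the involution because $1-a(1+a^*a)^{-1}a^*$ is an inverse of $1+aa^*$.

It now suffices to treat products $ab$ with $a,b\in\A^\reg$ and $b$ Hermitian. With $q=1+a^*a$ we have
\[
 (ab)^*(ab)\le bqb\le 2bqb+2q=(b+\I)^*q\,(b+\I)+(b-\I)^*q\,(b-\I).
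\]
Both terms on the right are invertible, and both are at least $1+b^2$. So their sum is invertible and coercive, and $ab$ is regular.

Let $a$ be coercive. If $a$ is regular, then it is invertible since $a\le1+a^2$. If $a$ is invertible, then it is regular since $a^2$ is invertible and coercive. In this case $a^{-1}\in\A^\bd\subseteq\A^\reg$, so $\A^\reg$ is symmetric. Every linear subspace that contains $\A^\bd$ is closed, so $\A^\reg$ is uniformly complete. All elements of a symmetric unital $^*$-subalgebra are regular by definition.
\end{proof}

\section{Infima and Absolute Values}\label{sec:inf}

The quadratic equation that is part of the definition of infima in \cite{S} is a consequence of the order-theoretic property. This needs neither commutativity nor completeness.

\begin{proposition}\label{prop:orth}
Let $\C$ be an Archimedean ordered $^*$-algebra, and suppose that $p,n\in\C_\Her$ have infimum $0$ in $\C_\Her$. Then $pn=0$.
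\end{proposition}
\begin{proof}
Put $c=npn+pnp\ge0$, and let $y$ be one of the four elements $\pm\RE(pn)$, $\pm\IM(pn)$. Apply \eqref{eq:cs} to the factorizations $1\cdot p\cdot n$ and $p\cdot n\cdot1$. For every $\tau>0$ this gives
\[
 2y\le\tau p+\tau^{-1}c\qquad\text{and}\qquad 2y\le\tau n+\tau^{-1}c .
\]
So $\tau^{-1}(2y-\tau^{-1}c)$ is a lower bound of $p$ and $n$, which implies $2y\le\tau^{-1}c$. Letting $\tau\to\infty$ yields $y\le0$.
\end{proof}

An absolute value of $a-t$ allows us to truncate $a$ at the level $t$, without any assumption on products of positive elements:

\begin{lemma}\label{lem:trunc}
Let $\A$ be a uniformly complete Archimedean ordered $^*$-algebra, $a\in\A_\Her$ with $a\ge1$, and $t\in[1,\infty[$. Suppose that $b\ge0$ commutes with $a$ and fulfils $b^2=(a-t)^2$. Then there is $h\in\A_\Her$ such that
\[
 1\le h\le t,\qquad h\le a,\qquad ah^{-1}=1+(a-h)/t .
\]
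\end{lemma}
\begin{proof}
The Hermitian elements $p=(b+a-t)/2$ and $n=(b-a+t)/2$ satisfy $pn=np=0$, $p+n=b$ and $p-n=a-t$. Therefore
\begin{equation}\label{eq:n}
 n^3=nbn\ge0\qquad\text{and}\qquad tn^2-n^3=nan\ge n^2 .
\end{equation}
For $x=n/t$ we obtain $x^3\ge0$ and $x^2-x^3\ge0$, and then
\[
 x^3-x^4=(1-x)\,x^3\,(1-x)+x\,(x^2-x^3)\,x\ge0 .
\]
So $2x^2\le1+x^4\le1+x^2$, and $n$ is bounded. Read in the $C^*$-algebra $\A^\bd$, the inequalities \eqref{eq:n} show that the spectrum of $n$ lies in $[0,t-1]$. Thus $h=t-n=a-p$ fulfils $1\le h\le t$ and is invertible.

For $\tau>0$ let $g=(1+\tau n)^{-1}$. From $pn=0$ we get $pg=gp=p$, so $0\le gbg=p+gng\le p+\tau^{-1}$. Hence $p\ge0$, that is, $h\le a$. Finally, $ph=tp$ gives $ah^{-1}=(h+p)h^{-1}=1+p/t$.
\end{proof}

\begin{proposition}\label{prop:abs}
Let $\A$ be a uniformly complete Archimedean ordered $^*$-algebra and $a\in\A_\Her$ coercive. Suppose that for arbitrarily large $t\in\RR$, the element $(a-t)^2$ has a positive square root that commutes with $a$. Then $a$ is invertible.
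\end{proposition}
\begin{proof}
We may assume $a\ge1$. Choose such numbers $t_j\ge1$ with $t_j\to\infty$, and let $h_j$ be given by Lemma~\ref{lem:trunc}. Put $k_j=h_j^{-1}$ and $e_j=k_j-1/t_j\ge0$. Then $ae_j=1-h_j/t_j$, and the continuous calculus for $h_j$ shows that $e_jae_j\le e_j$. For all $i,j$ it follows that
\[
 0\le(k_i-e_j)\,h_i\,(k_i-e_j)=k_i-2e_j+e_jh_ie_j\le k_i-2e_j+e_jae_j\le k_i-e_j .
\]
Thus $-1/t_i\le k_j-k_i\le1/t_j$. So $(k_j)$ converges to a Hermitian $k\in\A^\bd$ with $\norm{k-k_j}\le1/t_j$. By \eqref{eq:cs} with $\tau=1/t_j$, and since $0\le a-h_j\le a$,
\[
 ak-1=a\,(k-k_j)+\frac{a-h_j}{t_j}\dom\frac{a^2+1}{2t_j}+\frac{a}{t_j}.
\]
Letting $j\to\infty$ gives $ak=1$.
\end{proof}

\section{Roots}\label{sec:roots}

Fix an integer $m\ge2$. The aim of this section is to derive commutation relations from the mere existence of roots.

\begin{definition}
An \emph{$m$-tower} over a Hermitian element $v_0$ of a $^*$-algebra is a sequence $(v_j)_{j\ge0}$ of Hermitian elements with $v_{j+1}^m=v_j$ for all $j\ge0$.
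\end{definition}

Let $I=[0,\infty[$ if $m$ is even and $I=\RR$ if $m$ is odd. For $\lambda\in I$, let $\lambda^{1/m^j}$ denote the $m^j$-th root of $\lambda$ in $I$. The functions $\lambda\mapsto f(\lambda^{1/m^j})$ with $f\in\RR[t]$ and $j\ge0$ form a real algebra $\PP$ of continuous functions on $I$. It contains the polynomials, and in particular the weight
\[
 w(\lambda)=1+\lambda^2 .
\]
An $m$-tower in an ordered $^*$-algebra $\A$ gives a well-defined unital homomorphism $\PP\to\A$, $g\mapsto\hat g$, which sends $f(\lambda^{1/m^j})$ to $f(v_j)$. This homomorphism maps non-negative functions to positive elements. Indeed, this follows from the description of non-negative polynomials in Section~\ref{sec:pre}, since $v_j=(v_{j+1}^{m/2})^2\ge0$ when $m$ is even.

Polynomials are not dense in the weighted sense that we need, but $\PP$ is:

\begin{lemma}\label{lem:dense}
For every continuous $g_0\colon I\to\RR$ with compact support and every $\delta>0$ there is $g\in\PP$ with $|g-g_0|\le\delta w$.
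\end{lemma}
\begin{proof}
Let $f_{j,l}(\lambda)=(\lambda^{1/m^j})^l$ for integers $0\le l\le m^j$. The functions $f_{j,l}/w$ vanish at infinity. By the Hahn--Banach and Riesz theorems, it suffices to show that a finite signed Borel measure $\mu$ on $I$ that annihilates all of them is zero.

Define measures on $]0,\infty[$ by $\mu_\pm(E)=\mu(E)\pm\mu((-E)\cap I)$, and consider
\[
 F_\pm(z)=\int_{]0,\infty[}\frac{\lambda^z}{w(\lambda)}\,d\mu_\pm(\lambda),\qquad 0<\RE z<1 .
\]
These functions are holomorphic. For $0<l<m^j$ the assumption says that $F_+(l/m^j)=0$ if $l$ is even, and $F_-(l/m^j)=0$ if $l$ is odd. In both cases these zeros are dense in $]0,1[$, so $F_\pm=0$. On the line $\RE z=\frac12$, the function $F_\pm$ is the Fourier transform of the image of the finite measure $\lambda^{1/2}w^{-1}\mu_\pm$ under the logarithm. Hence $\mu_\pm=0$, and $\mu$ is concentrated at $0$. The case $l=0$ now gives $\mu=0$.
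\end{proof}

\begin{proposition}\label{prop:commute}
Let $(v_j)_{j\ge0}$ be an $m$-tower in an Archimedean ordered $^*$-algebra $\A$. If $b\in\A_\Her$ commutes with $v_0$ and $b^2\le1+v_0^2$, then $b$ commutes with every $v_j$.
\end{proposition}
\begin{proof}
Consider the antisymmetric bilinear map $\Omega(f,g)=\hat f\,b\,\hat g-\hat g\,b\,\hat f$ on $\PP$. We have $\hat g\,b^2\hat g\le\hat g^2\hat w$. So \eqref{eq:cs}, applied to the product of $\hat f$ and $b\hat g$, gives
\begin{equation}\label{eq:omega}
 \Omega(f,g)\dom\epsilon^{-1}\hat f^{\,2}+\epsilon\,\hat g^2\hat w
 \qquad\text{for all }f,g\in\PP,\ \epsilon>0 .
\end{equation}
Fix $j$ and let $r(\lambda)=\lambda^{1/m^j}$, so that $|r|\le w$ and $\Omega(r,1)=v_jb-bv_j$. If $p$ is a real polynomial in $\lambda$, then $\hat p=p(v_0)$ commutes with $b$, and hence $\Omega(pg,g)=0$ for all $g\in\PP$. Consequently
\begin{equation}\label{eq:split}
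 \Omega(r,1)=\Omega(r-pg,\,g)-\Omega(1-g,\,r).
\end{equation}

Let $0<\epsilon\le1$. Choose a continuous $g_0\colon I\to[0,1]$ with compact support that equals $1$ wherever $w\le1/\epsilon$. Then $1-g_0\le\epsilon w$. By the Weierstrass theorem there is a real polynomial $p$ with $|r-p|\le\epsilon$ on the support of $g_0$, and so
\[
 |r-pg_0|\le|r|\,(1-g_0)+|r-p|\,g_0\le2\epsilon w^2 .
\]
Keep $\epsilon$, $g_0$ and $p$ fixed. For $0<\delta\le\epsilon$ choose $g\in\PP$ as in Lemma~\ref{lem:dense}. Then
\[
 (1-g)^2\le4\epsilon^2w^2,\qquad g^2\le4w^2,\qquad (r-pg)^2\le8\epsilon^2w^4+2\delta^2p^2w^2 .
\]
These are inequalities between elements of $\PP$, so they carry over to $\A$. Inserting them into \eqref{eq:omega} and \eqref{eq:split}, and using $r^2\le w^2$ and $w\ge1$, we obtain
\[
 v_jb-bv_j\dom17\,\epsilon\,\hat w^4+2\,\delta^2\epsilon^{-1}\hat p^2\hat w^2 .
\]
The element $\hat p^2\hat w^2$ does not depend on $\delta$, so the Archimedean property gives $v_jb-bv_j\dom17\epsilon\hat w^4$. This holds for all $\epsilon\in\,]0,1]$, and a second application of the Archimedean property finishes the proof.
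\end{proof}

\begin{proposition}\label{prop:tower}
Let $\A$ be a uniformly complete Archimedean ordered $^*$-algebra and $a\in\A_\Her$ coercive. If there is an $m$-tower over $1+a^m$, then $a$ is invertible.
\end{proposition}
\begin{proof}
Let $(v_j)$ be such a tower. Since $t^2\le(1+t^m)^2$ for $t\ge0$, we have $a^2\le v_0^2$. So $v=v_1$ commutes with $a$ by Proposition~\ref{prop:commute}. Write $h_n(s,t)=\sum_{i=0}^{n-1}s^it^{n-1-i}$ and $u=h_m(v,a)$. Then $u$ is Hermitian, and it is invertible because
\[
 (v-a)\,u=v^m-a^m=1 .
\]
For odd $n$, the form $h_n$ is strictly positive away from the origin. If $m$ is odd, then $h_m-\gamma t^{m-1}$ is therefore a sum of squares for some $\gamma>0$, and $u\ge\gamma a^{m-1}$. If $m$ is even, then $v\ge0$ and $h_{m-1}$ is a sum of squares, so $u-a^{m-1}=v\,h_{m-1}(v,a)\ge0$. Moreover, $a\ge\epsilon>0$ implies $a^{m-1}\ge\epsilon^{m-2}a$. In both cases $a$ lies below a positive multiple of $u$, and Proposition~\ref{prop:dom} applies.
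\end{proof}

The converse direction reduces to the bounded case:

\begin{lemma}\label{lem:roots}
In a \Sus-algebra, every positive element is the $m$-th power of a positive element. If $m$ is odd, every Hermitian element is the $m$-th power of a Hermitian element.
\end{lemma}
\begin{proof}
Let $a$ be Hermitian, and positive if $m$ is even. Put $k=(1+a^2)^{-1}$. From $(ak)^2\le k\le1$ we see that $x=ak^m$ is bounded. As $x=d^*ad$ with $d=(a+\I)^{-m}$, it is positive if $a$ is. The continuous calculus in $\A^\bd$ gives a Hermitian $r$ with $r^m=x$, which is positive if $a$ is, and which commutes with $a$ by (F2). Then $(a+\I)^*r\,(a+\I)=rk^{-1}$ is the required root.
\end{proof}

\section{Order Isomorphisms}\label{sec:iso}

An \emph{order isomorphism} between ordered vector spaces will mean a linear bijection $T$ such that $T$ and $T^{-1}$ are positive. No completeness is needed in this section. We begin with a form of Kadison's inequality \cite{Kad}. Bernstein polynomials are used in a similar way in \cite[Sec.~2]{Srings}.

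\begin{lemma}\label{lem:kadison}
Let $\A$ be an Archimedean ordered $^*$-algebra and $\Phi\colon\RR[t]\to\A_\Her$ a linear map with $\Phi(t^i(1-t)^j)\ge0$ for all $i,j\ge0$. Then for every $b\in\A_\Her$,
\[
 \Phi(t^2)+b\,\Phi(1)\,b\ge b\,\Phi(t)+\Phi(t)\,b .
\]
\end{lemma}
\begin{proof}
The polynomials $\beta_j=\binom Nj t^j(1-t)^{N-j}$, $0\le j\le N$, satisfy $\sum_j\beta_j=1$, $\sum_j\frac jN\beta_j=t$ and $\sum_j(\frac jN)^2\beta_j=t^2+t(1-t)/N$. Hence
\[
 0\le\sum_{j=0}^N\big(\tfrac jN-b\big)\Phi(\beta_j)\big(\tfrac jN-b\big)
 =\Phi(t^2)+b\,\Phi(1)\,b-b\,\Phi(t)-\Phi(t)\,b+\tfrac1N\Phi\big(t(1-t)\big).
\]
Now let $N\to\infty$.
\end{proof}

If $0\le k\le1$ in an ordered $^*$-algebra, then $k(1-k)=k(1-k)k+(1-k)k(1-k)\ge0$, and so all the products $k^i(1-k)^j$ are positive. This is how the hypothesis of the lemma will be verified.

\begin{proposition}\label{prop:iso}
Let $\A$ and $\B$ be Archimedean ordered $^*$-algebras, and let $T\colon\B_\Her\to\A_\Her$ be an order isomorphism such that $a=T(1)$ is coercive. Put $k=T^{-1}(1)$. Then $a$ is invertible in $\A$ with $a^{-1}=T(k^2)$, and $k$ is invertible in $\B$.
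\end{proposition}
\begin{proof}
Extend $T$ and $S=T^{-1}$ complex-linearly. After rescaling $T$ we may assume $a\ge1$. Then $0\le k^2\le k\le1$, and $y=T(k^2)$ satisfies $0\le y\le1$.

Lemma~\ref{lem:kadison} with $\Phi(f)=T(kf(k))$ and $b=y$ gives $T(k^3)\ge y^2$. With $\Phi(f)=S(f(y))$ and $b=k$ it gives $S(y^2)\ge k^3$. Hence
\begin{equation}\label{eq:cube}
 S(y^2)=k^3 .
\end{equation}

For a linear map $\rho\colon\B\to\B$ put
\[
 D(\rho)=\rho(k^2)+k\,\rho(1)\,k-k\,\rho(k)-\rho(k)\,k .
\]
This expression is linear in $\rho$ and vanishes for the identity map. By Lemma~\ref{lem:kadison}, it is positive if $\rho$ maps positive elements to positive elements. For $d\in\A$ define $\delta_d(x)=S(d^*T(x)+T(x)d)$ and $Q_d(x)=S(d^*T(x)d)$. For every real $\tau$, the map
\[
 x\mapsto S\big((1+\tau d)^*\,T(x)\,(1+\tau d)\big)=x+\tau\delta_d(x)+\tau^2Q_d(x)
\]
preserves positivity, so $\tau D(\delta_d)+\tau^2D(Q_d)\ge0$. Letting $\tau\to0$ from both sides shows $D(\delta_d)=0$. Since $\delta_d(x)-\I\,\delta_{\I d}(x)=2S(T(x)d)$, we conclude that
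\begin{equation}\label{eq:der}
 S(yd)+k\,S(ad)\,k=k\,S(d)+S(d)\,k\qquad\text{for all }d\in\A .
\end{equation}

Next, $k$ can be cancelled. Applying $S$ to $2a\le\tau+\tau^{-1}a^2$ gives $2\le\tau k+\tau^{-1}S(a^2)$ for all $\tau>0$. So $kz=0$ implies $2z^*z\le\tau^{-1}z^*S(a^2)z$ for all $\tau>0$, and thus $z=0$. By taking adjoints, $zk=0$ also implies $z=0$.

For $d=y$, equations \eqref{eq:der} and \eqref{eq:cube} give $k\,(S(ay)-k)\,k=0$. Hence $S(ay)=k=S(1)$, so $ay=1$ and $ya=1$. For $d=a$, equation \eqref{eq:der} now reads $k+k\,S(a^2)\,k=2k$, and cancelling gives $S(a^2)\,k=1$.
\end{proof}

\section{\texorpdfstring{\Sus-Algebras}{Su*-Algebras}}\label{sec:su}

The preceding results combine to an equivalence for one element at a time:

\begin{theorem}\label{thm:local}
Let $\A$ be a uniformly complete Archimedean ordered $^*$-algebra, $a\in\A_\Her$ coercive and $m\ge2$ an integer. The following are equivalent:
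\begin{enumerate}
\item\label{l:inv} $a$ is invertible.
\item\label{l:dom} $a\le q$ for some invertible $q\in\A_\Her$.
\item\label{l:tower} There is an $m$-tower over $1+a^m$.
\item\label{l:abs} For arbitrarily large $t\in\RR$, the element $(a-t)^2$ has a positive square root that commutes with $a$.
\item\label{l:inf} For arbitrarily large $t\in\RR$, the elements $a$ and $t$ have an infimum in the Hermitian part of some unital $^*$-subalgebra containing $a$.
\item\label{l:hom} Some order automorphism of the ordered vector space $\A_\Her$ maps $1$ to $a$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each of (\ref{l:dom}), (\ref{l:tower}), (\ref{l:abs}) and (\ref{l:hom}) implies (\ref{l:inv}), by Propositions~\ref{prop:dom}, \ref{prop:tower}, \ref{prop:abs} and \ref{prop:iso}, respectively.

Assume (\ref{l:inf}), and let $x$ be the infimum of $a$ and $t$ in $\C_\Her$ for such a subalgebra $\C$. Then $p=a-x$ and $n=t-x$ have infimum $0$ in $\C_\Her$, so $pn=np=0$ by Proposition~\ref{prop:orth}. Hence $p+n\ge0$ commutes with $p-n=a-t$ and has the same square. This proves (\ref{l:abs}).

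Finally assume (\ref{l:inv}). Then (\ref{l:dom}) is trivial, and $a$ belongs to the \Sus-algebra $\A^\reg$ by Proposition~\ref{prop:reg}. In this algebra, (F4) gives (\ref{l:inf}), and repeated use of Lemma~\ref{lem:roots} gives (\ref{l:tower}). That lemma also gives a positive $r$ with $r^2=a$. It is invertible, and $x\mapsto rxr$ is an order automorphism of $\A_\Her$ as in (\ref{l:hom}).
\end{proof}

\begin{theorem}\label{thm:main}
Let $\A$ be a uniformly complete Archimedean ordered $^*$-algebra and $m\ge2$ an integer. The following are equivalent:
\begin{enumerate}
\item\label{g:su} $\A$ is a \Sus-algebra.
\item\label{g:dom} Every Hermitian element lies below an invertible Hermitian element.
\item\label{g:gen} $\A$ is generated as an algebra by regular elements.
\item\label{g:root} Every positive element is the $m$-th power of a positive element.
\item\label{g:abs} For every $a\in\A_\Her$ there is $b\ge0$ with $b^2=a^2$ and $ab=ba$.
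\item\label{g:inf} For every coercive $a$, the elements $a$ and $1$ have an infimum in the Hermitian part of some unital $^*$-subalgebra containing $a$.
\item\label{g:hom} Every coercive element is the image of $1$ under an order automorphism of $\A_\Her$.
\end{enumerate}
If $m$ is odd, these are also equivalent to:
\begin{enumerate}\setcounter{enumi}{7}
\item\label{g:odd} Every Hermitian element is the $m$-th power of a Hermitian element.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:reg}, both (\ref{g:su}) and (\ref{g:gen}) say that $\A=\A^\reg$. In a \Sus-algebra, (\ref{g:dom}) holds because $a\le1+a^2$. Conditions (\ref{g:root}) and (\ref{g:odd}) hold by Lemma~\ref{lem:roots}, conditions (\ref{g:abs}) and (\ref{g:inf}) by (F4), and (\ref{g:hom}) by Theorem~\ref{thm:local}.

Conversely, each of these conditions provides one of the conditions of Theorem~\ref{thm:local} for every coercive $a$. For (\ref{g:dom}) and (\ref{g:hom}) this is immediate. For (\ref{g:root}) and (\ref{g:odd}) one extracts roots of $1+a^m$ repeatedly. Condition (\ref{g:abs}) is applied to $a-t$, and (\ref{g:inf}) to $a/t$ with $t>0$.
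\end{proof}

In particular, the word ``radical'' can be deleted from all four conditions of \cite[Thm.~7.1]{S} in which it occurs, and ``bicommutant'' can be replaced by ``commutant'' in the defining relations of $\sqrt a$, $|a|$, $\vee$ and $\wedge$. For roots and absolute values this is (\ref{g:root}) and (\ref{g:abs}). For the other two conditions, let $x\in\A_\Her$ commute with $a$ and satisfy the defining relations $x^2+a=x(a+1)$ and $2x\le a+1$ of $a\wedge1$. Then $a+1-2x$ is a positive square root of $(a-1)^2$ that commutes with $a$. If such an $x$ exists for every coercive $a$, then rescaling gives condition (\ref{l:abs}) of Theorem~\ref{thm:local}.

Condition (\ref{g:hom}) suggests that the order alone determines whether an algebra is a \Sus-algebra. This is true even if the unit is not given and completeness is not assumed. The following extends Kadison's description of order isomorphisms between $C^*$-algebras \cite{Kad}.

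\begin{theorem}\label{thm:kadison}
Let $\B$ be a \Sus-algebra, $\A$ an Archimedean ordered $^*$-algebra and $T\colon\B_\Her\to\A_\Her$ an order isomorphism. Then $\A$ is a \Sus-algebra, and $T(x)=c\,J(x)\,c$ for an invertible positive $c\in\A$ and an order isomorphism $J\colon\B_\Her\to\A_\Her$ with $J(1)=1$ and $J(x^2)=J(x)^2$ for all $x\in\B_\Her$.
\end{theorem}
\begin{proof}
First let $J\colon\B_\Her\to\A_\Her$ be any order isomorphism with $J(1)=1$. It preserves $\norm{\,\cdot\,}$ by (F1), so $\A$ is uniformly complete, as one sees by taking real and imaginary parts. Let $x\in\B_\Her$ be coercive, with positive square root $r$. The order isomorphism $z\mapsto J(rzr)$ maps $1$ to the coercive element $J(x)$, and it maps $x^{-1}$ to $1$. By Proposition~\ref{prop:iso}, $J(x)$ is invertible and
\[
 J(x)^{-1}=J(rx^{-2}r)=J(x^{-1}).
\]
All coercive elements of $\A$ have the form $J(x)$, so $\A$ is a \Sus-algebra. Applying $J$ to Hua's identity $(x+x^2)^{-1}=x^{-1}-(1+x)^{-1}$ gives $J(x+x^2)=J(x)+J(x)^2$. Thus $J(x^2)=J(x)^2$ for coercive $x$. The coercive elements are stable under addition and span $\B_\Her$, so polarization extends this to all $x\in\B_\Her$.

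For general $T$, put $k=T^{-1}(1)\ge0$ and let $d$ be a positive square root of $1+k$. The order isomorphism $z\mapsto T(dzd)$ maps $1$ to the coercive element $T(1)+1$, and it maps $d^{-1}kd^{-1}$ to $1$. So $k$ is invertible by Proposition~\ref{prop:iso}. If $e$ is a positive square root of $k$, then $z\mapsto T(eze)$ is a unital order isomorphism. Hence $\A$ is a \Sus-algebra by the first part. The same reasoning now applies to $T^{-1}$ and shows that $T(1)$ is invertible. Take for $c$ a positive square root of $T(1)$, and put $J(x)=c^{-1}T(x)c^{-1}$.
\end{proof}

\section{Examples}\label{sec:ex}

Both examples below are Archimedean ordered $^*$-algebras $\A\ne\CC$ with $\A^\bd=\CC$. Such an algebra is uniformly complete, because the terms of a Cauchy sequence eventually differ by scalars. By (F3), its only invertible coercive elements are scalars.

The first example shows that for $m=2$ the roots in Theorem~\ref{thm:main}(\ref{g:root}) have to be positive, even in commutative radical algebras. This is in contrast with condition (\ref{g:odd}).

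\begin{example}\label{ex:hermitian}
Let $R$ be a unital algebra of real functions on a set $X$ in which only the constants are bounded. Suppose that $f\in R$ is non-negative but not a square in $R$. Let $X'=\{(x,s)\in X\times\RR\mid s^2=f(x)\}$, and let $R'$ consist of the functions $g+hs$ on $X'$ with $g,h\in R$. Since $X'\to X$ is onto, $R$ embeds into $R'$ with its order, and $f=s^2$ in $R'$.

If $g+hs$ is bounded, then so is $g-hs$, by the symmetry $s\mapsto-s$. So $g$ and $h^2f$ are bounded and hence constant. If $h^2f=\gamma>0$, then $f=(hf/\sqrt\gamma)^2$, contrary to the assumption. Thus $hs=0$, and again only the constants are bounded in $R'$.

Start with the polynomials on $\RR$. Well-order the non-negative elements and apply this step to each of them in turn, unless it has already become a square. At limit ordinals take the inverse limit of the sets and the union of the algebras. The projections remain surjective, since a choice of values of the roots can always be continued. Repeat the whole procedure countably many times and pass to the limit once more.

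The complexification of the resulting algebra, with the pointwise order, is commutative, radical, Archimedean and uniformly complete. Every positive element is the square of a Hermitian element, but it is not a \Sus-algebra.
\end{example}

The second example shows that a single positive square root cannot replace the tower in Proposition~\ref{prop:commute} or in Theorem~\ref{thm:local}. It uses the familiar device of choosing moments that grow very fast.

\begin{example}\label{ex:oneroot}
Let $\A$ be the $^*$-algebra with Hermitian generators $s,d$ and the relation $sd+ds=2$. The monomials $s^id^j$ form a basis by the diamond lemma \cite{Berg}. Order them first by $i+j$ and then by $i$, and list them as $1=\mu_1<\mu_2<\dotsb$. The exponents of leading monomials add under multiplication, and $\mu_n^*$ equals $\pm\mu_n$ up to smaller monomials. So there is a basis of Hermitian elements $h_n\in\{\RE\mu_n,\IM\mu_n\}$ with leading monomials $\mu_n$. Put
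\[
 v=(s+d)/2,\qquad a=(s-d)/2 .
\]
Then $v^2=1+a^2$ and $va-av=1-sd\ne0$. Both $v$ and $a-1$ have the leading term $s/2$.

We choose real numbers $\omega(h_1),\omega(h_2),\dotsc$ recursively, and so define a Hermitian linear functional $\omega$. The goal is to make the matrices $G^x_n=(\omega(\mu_i^*x\mu_j))_{i,j\le n}$ positive definite for all $n$ and all $x\in\{1,v,a-1\}$. If $\mu_n=s^kd^l$, then the leading monomial of $\mu_n^*x\mu_n$ is $s^{2k}d^{2l}$ for $x=1$, and $s^{2k+1}d^{2l}$, with the same coefficient, for the other two choices of $x$. All other entries of $G^x_n$ involve only smaller monomials. When the recursion reaches this leading monomial, we can therefore make the last diagonal entry as large as we like while the other entries are already fixed. Thus $G^x_n$ can be made positive definite. On the remaining basis elements we let $\omega$ vanish.

Now $\langle y,z\rangle=\omega(y^*z)$ is an inner product on $\A$. When treating $G^1_n$ for $n\ge2$, we can also arrange that the distance of $\mu_n$ from the span of $\mu_1,\dots,\mu_{n-1}$ exceeds $n\max_{i<n}\lVert\mu_i\rVert$. Let $\A$ act on itself by left multiplication and give it the operator order, which is Archimedean. Then $v\ge0$ and $a\ge1$. If $z\notin\CC$ has leading coefficient $\gamma$, then the leading monomial of $z\mu_n$ is larger than $\mu_n$, so $\lVert z\mu_n\rVert\ge|\gamma|\,n\,\lVert\mu_n\rVert$ for all $n$. Hence $\A^\bd=\CC$.

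So $\A$ is uniformly complete, $a$ is coercive, and $1+a^2$ has the positive square root $v$. Yet $v$ does not commute with $a$, and $a$ is not invertible.
\end{example}

We do not know whether the requirement $ab=ba$ can be omitted from Theorem~\ref{thm:main}(\ref{g:abs}). Absolute values do not produce towers of roots in any evident way, so the method of Section~\ref{sec:roots} does not apply to this question.

\end{document}
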